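# Global Marcinkiewicz estimates for parabolic measure data problems without comparison equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bui and Duong on global weak-$L^m$ gradient estimates for degenerate parabolic equations with Morrey measure data, small BMO coefficients and a Reifenberg flat domain. The proof solves no auxiliary problem and uses no regularity theorem. It rests on one truncated energy inequality and an elementary fact about functions of one variable. The nonlinearity need not be differentiable.

## 1. Introduction

### Setting and theorem

Let $n\ge2$ and $p\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded domain, and put $\Omega_T=\Omega\times(0,T)$. Let $\mu$ be a finite signed measure on $\Omega_T$, extended by zero, and write $\|\mu\|=|\mu|(\Omega_T)$. We consider

$$u_t-\operatorname{div}a(Du,x,t)=\mu\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\partial_p\Omega_T. \tag{1}$$

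The field $a(\xi,x,t)$ is continuous in $\xi$, measurable in $(x,t)\in\mathbb R^{n+1}$, and satisfies

$$|a(\xi,x,t)|\le\Lambda_1|\xi|^{p-1},\qquad \big(a(\xi,x,t)-a(\xi',x,t)\big)\cdot(\xi-\xi')\ge\Lambda_2|\xi-\xi'|^p. \tag{2}$$

For a ball $B$, let $\bar a_B(\xi,t)$ be the mean of $a(\xi,\cdot,t)$ over $B$, and set

$$\Theta_B(x,t)=\sup_{\xi\ne0}\frac{|a(\xi,x,t)-\bar a_B(\xi,t)|}{|\xi|^{p-1}}\le2\Lambda_1 .$$

We assume the following for all $0<r\le R_0$.

* **Small BMO.** If $B$ has radius $r$, the mean of $\Theta_B^2$ over $B\times(t-\tau,t+\tau)$ is at most $\delta^2$ for all $t$ and all $0<\tau<r^2$.
* **Reifenberg flatness.** For each $y\in\partial\Omega$ there are orthonormal coordinates centred at $y$ in which $B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}$.

Letting $\tau\to0$ in the first condition gives

$$\int_B\Theta_B(x,t)\,dx\le\delta|B|\quad\text{for a.e. }t. \tag{3}$$

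For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. Given $1<\theta\le n+2$, put

$$M=\sup_{z,\,r>0}\frac{|\mu|(Q_r(z))}{r^{n+2-\theta}},\qquad m=p-1+\frac1{\theta-1}.$$

The number $M$ is finite for every $\mu$ in the Morrey space $L^{1,\theta}(\Omega_T)$.

A *SOLA* (solution obtained as a limit of approximations) is a limit $u$, in $L^q(0,T;W^{1,q}_0(\Omega))$ for all $1\le q<p-1+\frac1{n+1}$, of weak solutions $u_k\in C([0,T];L^2)\cap L^p(0,T;W_0^{1,p})$ of (1) with data $f_k\in L^1(\Omega_T)$. We require $f_k\to\mu$ weakly as measures and $\limsup\|f_k\|_{L^1}\le\|\mu\|$.

**Theorem.** *Let $1<\theta\le n+2$. There is $\delta=\delta(n,p,\theta,\Lambda_1,\Lambda_2)>0$ with the following property. If the assumptions above hold and $M<\infty$, then (1) has a SOLA, and every SOLA satisfies*

$$\|Du\|_{\mathcal M^m(\Omega_T)}^m:=\sup_{\lambda>0}\lambda^m|\{|Du|>\lambda\}|\le C\,\|\mu\|\,(1+\|\mu\|+M)^{\frac1{\theta-1}}, \tag{4}$$

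*where $C=C(n,p,\theta,\Lambda_1,\Lambda_2,R_0,\operatorname{diam}\Omega)$. Two SOLAs obtained from equi-integrable sequences $(f_k)$ coincide. If $\theta<2$, all SOLAs coincide.*

This contains the main theorem of Bui and Duong [BD]. Two points in the comparison need comment.

*The constant.* The bound in [BD] is stated as $C(\|\mu\|^{n/(n+1)}+1)$. The proof there ends with the exponent $(n+1)/n$ and absorbs $M$ into $C$. The stated bound cannot hold with $C$ independent of $M$, as one sees by multiplying $\mu$ by large numbers in the heat equation. Since $\|\mu\|\le C(\Omega_T)M$, estimate (4) gives both forms and makes the dependence on $M$ explicit.

*Uniqueness.* In [BD] the approximations must satisfy $\int_Q|f_k|\le|\mu|(Q)$ on parabolic cylinders, and uniqueness is quoted from the $L^1$ theory [Da]. By Lebesgue differentiation, this requirement bounds all the $|f_k|$ by one integrable function. Our theorem therefore includes that uniqueness statement. Uniqueness for general measures and unrestricted approximations is a different problem, recorded as open in [BPS]. We claim it only for $\theta<2$.

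### Previous work

Mingione [Mi] proved the local elliptic estimate. Local parabolic estimates are due to Baroni and Habermann [BH] for $p=2$ and to Baroni [Ba] for $p\ge2$. Park [Pa] treats a singular range of $p$. Nguyen [Ng] obtained global estimates on Reifenberg domains for $p=2$.

To my knowledge, [BD] contains the only proof of the global theorem for $p>2$. Byun, Park and Shin [BPS] later bounded $Du$ in $L^q$ by a fractional maximal function of $\mu$, also by comparison with limiting problems. For Morrey data their general bound gives the exponents $q<\theta/(\theta-1)=m-(p-2)$.

The proof in [BD] compares $u$ successively with solutions of a homogeneous problem, a frozen problem and a half-space problem. It needs:

* local boundedness of solutions;
* reverse Hölder inequalities and higher integrability, in the interior and at the rough boundary;
* a compactness argument to flatten the boundary;
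* the interior and boundary gradient bounds of DiBenedetto and Lieberman.

### What is new

We use none of these results and none of the comparison problems. They are replaced by Proposition 3, which is proved directly for $u$. On a normalized cylinder, it improves Chebyshev's bound $N^{-s}$ for $|\{|Du|>N\}|$ to $N^{-s-\gamma}$. A covering argument turns this into a small gain of integrability, and finitely many repetitions reach $m$.

The idea is as follows. If $\partial_eu(x)$ is large but $u$ is not large, the graph of $u$ along the ray from $x$ must soon cross a steep line from above. At the crossing point $y$, the gradients $Du(y)$ and $Du(x)$ differ substantially. Monotonicity, applied to $u(y)-u(x)$, shows that such pairs are rare.

Beyond basic Sobolev calculus, the proof of (4) uses only the Poincaré and Hardy inequalities and Vitali's covering lemma. The bound on $D_\xi a$ assumed in [BD] is not needed. Neither is the ellipticity condition $D_\xi a\ge c|\xi|^{p-2}$ behind the classical gradient bounds. That condition does not follow from (2) when $p>2$, as the example $a_i(\xi)=|\xi_i|^{p-2}\xi_i$ shows.

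Several ingredients are borrowed. Truncated test functions come from Boccardo and Gallouët [BG]. The equation for a truncated solution comes from the theory of renormalized solutions [DMOP]. Comparing $u(y)-u(x)$ with a multiple of $|x-y|$ is in the spirit of Ishii and Lions [IL], and nonlinear functions of differences are used to gain integrability in [BLS]. The intrinsic covering is that of Acerbi and Mingione [AM], used with Morrey data as in [Mi, Ba].

## 2. One energy inequality

Fix a SOLA $u$, and extend $u$, $u_k$ and $f_k$ by zero. Lower semicontinuity of the total variation on $\Omega_T\setminus E$ gives

$$\limsup_k\int_E|f_k|\le|\mu|(E)\quad\text{for every closed set }E. \tag{5}$$

In particular no mass accumulates at $t=0$, and $u$ solves the equation in distributions on $\Omega\times(-\infty,T)$. We write $\mathcal T_L(r)=\max\{-L,\min\{r,L\}\}$ and $\phi(\lambda)=|\{|Du|>\lambda\}|$.

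**Lemma 1.** *Let $G\subset\mathbb R^n$ be a bounded open set and $J$ a bounded open interval. Let $w\in L^p(J;W^{1,p}(G))$ and $F\in L^{p'}(G\times J;\mathbb R^n)$, and suppose that $\nu=w_t-\operatorname{div}F$ is a finite measure on $G\times J$. Let $\eta=\zeta(x)\vartheta(t)$, where the factors are Lipschitz with values in $[0,1]$ and $\vartheta=0$ near $\inf J$. If $b\in\mathbb R$ and $\zeta(w-b)_+\in L^p(J;W_0^{1,p}(G))$, then for every $d>0$*

$$\frac1d\int_{\{b<w<b+d\}}\eta\,F\cdot Dw\le|\nu|(G\times J)+\int_{\{w>b\}}\Big(|\eta_t|(w-b)+|D\eta||F|\Big).$$

*Proof.* Let $\psi(r)=\min\{1,(r-b)_+/d\}$ and $\Psi(r)=\int_b^r\psi$, so that $0\le\Psi(r)\le(r-b)_+$.

Suppose first that $\vartheta$ has compact support in $J$. Denote mollification in time by a superscript $j$. By Jensen's inequality, $0\le\eta\psi(w^j)\le d^{-1}\eta\,((w-b)_+)^j$. Hence $\eta\psi(w^j)$ belongs to $L^p(J;W_0^{1,p}(G))$, and it is a limit in that space of test functions with values in $[0,1]$. The mollified equation gives

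$$-\int\eta_t\Psi(w^j)+\int F^j\cdot D\big(\eta\psi(w^j)\big)\le|\nu|(G\times J).$$

Now let $j\to\infty$, using that $F^j\to F$ strongly in $L^{p'}$ and $D\psi(w^j)\to D\psi(w)$ weakly in $L^p$.

In general, multiply $\vartheta$ by nonincreasing cutoffs that vanish near $\sup J$ and tend to $1$. Their derivatives add a nonnegative term on the left, which we discard. ∎

When $\nu=f\in L^1$, the same regularization gives the usual chain rule

$$\partial_tS(w)-\operatorname{div}(S'(w)F)=S'(w)f-S''(w)F\cdot Dw \tag{6}$$

for $S'$ bounded, continuous and piecewise linear.

**Lemma 2.** *For all $L,\lambda>0$ we have $\mathcal T_Lu\in L^p(0,T;W_0^{1,p}(\Omega))$ and*

$$\phi(\lambda)\le C\operatorname{diam}(\Omega)\,\|\mu\|\,\lambda^{1-p}.$$

*Proof.* Apply Lemma 1 to $\pm u_k$ on $\Omega\times(-1,T)$, with $b=0$, $d=L$ and $\eta=1$ for $t\ge0$. In the limit we obtain the first claim and $\int|D\mathcal T_Lu|^p\le CL\|\mu\|$. By the Poincaré and Chebyshev inequalities,

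$$\phi(\lambda)\le|\{|u|\ge L\}|+|\{|D\mathcal T_Lu|>\lambda\}|\le C\big((\operatorname{diam}\Omega/L)^p+\lambda^{-p}\big)L\|\mu\|.$$

Take $L=\lambda\operatorname{diam}\Omega$. ∎

## 3. A local gain over Chebyshev's inequality

In this section the problem is posed on a time interval $(T_-,T_+)$ containing $0$. Put

$$J_R=(-R^2,\min\{R^2,T_+\}),\qquad K_R=B_R\times J_R,\qquad\Theta=\Theta_{B_6}.$$

A *cutoff for $K_R$* is a function $\eta$ as in Lemma 1, with $J=J_{R+1}$, such that $\operatorname{supp}\zeta\subset B_{R+1}$, $\eta=1$ on $K_R$, and $|D\eta|+|\eta_t|\le C$. For $s>p-1$ define

$$\beta=1-\frac{p-1}s,\qquad\gamma(s)=\frac{\beta}{2n+3}.$$

**Proposition 3.** *Let $s>p-1$ and $N\ge1$. There is $\varepsilon=\varepsilon(N,s,n,p,\Lambda_1,\Lambda_2)>0$ with the following property. Suppose that*

$$\int_{K_6}|Du|^s\le|Q_7|,\qquad|\mu|(\overline{K_6})\le\varepsilon,\qquad\int_{B_6}\Theta(x,t)\,dx\le\varepsilon\ \text{ for a.e. }t, \tag{7}$$

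*and that one of the following holds:*

* **(I)** $B_6\subset\Omega$;
* **(B)** $B_6\cap\{x_n>\varepsilon\}\subset B_6\cap\Omega\subset\{x_n>0\}$.

*Then*

$$|K_1\cap\{|Du|>N\}|\le CN^{-s-\gamma(s)},\qquad C=C(s,n,p,\Lambda_1,\Lambda_2).$$

*Proof.* It suffices to estimate $|K_1\cap\{|Du|>60N\}|$ for large $N$. Set

$$\kappa=N^{-1/(2n+3)},\qquad\sigma=\kappa N^{-s},$$

and require $\varepsilon<\sigma$. Note that $\sigma\le\kappa^2$ and $N^{-s\beta}=N^{p-1-s}$.

In case (B) we use the one-dimensional Hardy inequality on vertical lines. If $q>1$ and $w=0$ for $x_n<0$, it gives

$$\|w/x_n\|_{L^q(K_R)}\le C_q\|Dw\|_{L^q(K_R)}. \tag{8}$$

**Step 1. The solution is rarely large.** Let $u^r$ be the spatial mollification of $u$ at radius $r\le1$. If $B_r(x)\subset\Omega\cap B_6$, testing the equation with the mollifier and using (7) gives

$$\operatorname{osc}_{J_6}u^r(x,\cdot)\le Cr^{-n-1}. \tag{9}$$

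In case (I), let $c$ be the mean of $u^1(0,\cdot)$ over $J_6$. In case (B), let $c=0$. Put $v=u-c$. Then $\|v\|_{L^s(K_6)}\le C$, by Poincaré's inequality and (9) in case (I), and by (8) in case (B). Thus $V=1+|v|+|Du|^{p-1}$ satisfies

$$\|V\|_{L^{s/(p-1)}(K_6)}\le C,\qquad\int_EV\le C|E|^\beta\quad\text{for }E\subset K_6. \tag{10}$$

The time mean of $|v^r(x,\cdot)|$ is at most $Cr^{-n}$. So (9) gives $|v^r(x,t)|\le C_1r^{-n-1}$ whenever $B_r(x)\subset\Omega\cap B_6$, with $C_1\ge1$. Choose

$$r=\kappa^2,\qquad L=2C_1r^{-n-1}=2C_1\kappa N,\qquad E_0=K_5\cap\{|v|\ge L\}.$$

At a point of $E_0$, either $|v-v^r|\ge L/2$, or we are in case (B) and $0<x_n\le2r$. In the second event $|v|/x_n\ge L/(2r)$. Since $\|v-v^r\|_{L^s(K_5)}\le Cr$, Chebyshev's inequality and (8) yield

$$|E_0|\le C(r/L)^s\le C(\kappa/N)^s\le C\sigma. \tag{11}$$

**Step 2. Truncation.** Let $U=\mathcal T_Lv$ and $\nu=U_t-\operatorname{div}a(DU,x,t)$. We claim that $\nu$ is a measure on $(\Omega\cap B_4)\times J_4$ and that

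$$\int_{K_4}|DU|^p\le CL,\qquad|\nu|\big((\Omega\cap B_4)\times J_4\big)\le C\sigma^\beta. \tag{12}$$

Write $v_k=u_k-c$ and $A_k=a(Du_k,x,t)$. Apply Lemma 1 to $\pm v_k$ on $(\Omega\cap B_5)\times J_5$, with a cutoff for $K_4$. For $b\ge0$ and $d>0$ this gives

$$\frac1d\int_{K_4\cap\{b<|v_k|<b+d\}}A_k\cdot Dv_k\le2\int_{K_5}|f_k|+C\int_{K_5\cap\{|v_k|>b\}}\big(|v_k|+|Dv_k|^{p-1}\big). \tag{13}$$

Taking $b=0$, $d=L$ and $k\to\infty$ proves the first bound in (12).

For the second, use (6) with $w=v_k$, $S(0)=0$ and $S'(r)=1-\min\{1,(|r|-L)_+/d\}$. Since $A_k\cdot Dv_k\ge0$, inequality (13) with $b=L$ bounds the $L^1$ norm of the term containing $S''$, uniformly in $d$. Letting $d\to0$, we find that $\partial_t\mathcal T_Lv_k-\operatorname{div}a(D\mathcal T_Lv_k,x,t)$ is a measure on $(\Omega\cap B_4)\times J_4$ of mass at most

$$3\int_{K_5}|f_k|+C\int_{K_5\cap\{|v_k|>L\}}\big(|v_k|+|Dv_k|^{p-1}\big).$$

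As $k\to\infty$, these measures converge to $\nu$ in distributions. By (5), (10) and (11), the upper limit of their masses is at most $3\varepsilon+C\int_{E_0}V\le C\sigma^\beta$. This proves (12).

**Step 3. Growth from the boundary.** In case (B) we claim that

$$E_1=K_3\cap\{|U|>2Nx_n>0\}\quad\text{satisfies}\quad|E_1|\le C\sigma. \tag{14}$$

On $(\Omega\cap B_4)\times J_4$ let $w=U-Nx_n$ and $F=a(DU,x,t)-\bar a_{B_6}(Ne_n,t)$. Then $w_t-\operatorname{div}F=\nu$. By (2) and Young's inequality,

$$F\cdot Dw\ge\tfrac12\Lambda_2|Dw|^p-C\Theta N^p,\qquad w_++|F|\le C(V+N^{p-1}).$$

Since $0\le w_+\le U_+$, the function $w_+$ vanishes on $\partial\Omega$, and we extend it by zero. Moreover $w<L$, and $|\{w>0\}|\le CN^{-s}$ by (8). Lemma 1, with $b=0$, $d=L$ and a cutoff for $K_3$, gives

$$\int_{K_3}|Dw_+|^p\le CL\big(\sigma^\beta+N^{p-1-s}\big)+C\varepsilon N^p\le C\sigma N^p.$$

Where $U>2Nx_n>0$ we have $w_+/x_n>N$. By (8) with $q=p$, this part of $E_1$ has measure at most $C\sigma$. The same argument applies to $-U$, with the field $-a(-\xi,x,t)$. This proves (14).

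**Step 4. Energy of differences.** Put $H=15N$ and $h=L/N=2C_1\kappa$. For large $N$ we have $\sigma\le h\le1$. Given a unit vector $e$ and $0<\tau<h$, write

$$y=x+\tau e,\qquad w(x,t)=U(y,t)-U(x,t)-H\tau,$$

$$F(x,t)=a(DU(y,t),y,t)-a(DU(x,t),x,t).$$

Let $\eta$ be a cutoff for $K_1$. In case (B), put $\bar\tau=\max\{\tau,\sigma\}$ and multiply $\eta$ by the piecewise linear function of $x_n$ that equals $0$ below $2\bar\tau$ and $1$ above $3\bar\tau$. Define

$$\mathcal I(e)=\frac1\sigma\int_0^h\int_{K_2\cap\{-\sigma<w<0\}}\eta\,|DU(y,t)-DU(x,t)|^p\,dx\,dt\,d\tau .$$

We claim that, for $\varepsilon$ small enough,

$$\int_{S^{n-1}}\mathcal I(e)\,de\le C\sigma^\beta. \tag{15}$$

Of the two terms in $F$, take the one with the shorter gradient and move its spatial argument to the other point. This changes $F$ by at most

$$\big(\Theta(x,t)+\Theta(y,t)\big)\min\{|DU(x,t)|,|DU(y,t)|\}^{p-1}.$$

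Hence (2), Young's inequality and $\Theta\le2\Lambda_1$ give

$$F\cdot Dw\ge\tfrac12\Lambda_2|Dw|^p-CP,\qquad P=\Theta(x,t)|DU(y,t)|^p+\Theta(y,t)|DU(x,t)|^p.$$

In $P$, the coefficient and the gradient are evaluated at different points. This is why no higher integrability is needed.

Apply Lemma 1 with $b=-\sigma$, $d=\sigma$ and $J=J_2$. Take $G=B_2$ in case (I), and $G=B_2\cap\{x_n>\tau+\varepsilon\}$ in case (B). The spatial support of $\eta$ is compact in $G$, and $x,y\in\Omega\cap B_3$ for $x\in G$. By (12), the measure $w_t-\operatorname{div}F$ has mass at most $C\sigma^\beta$. Writing $W=V(x,t)+V(y,t)$, we obtain

$$\mathcal I(e)\le C(\sigma^\beta+I_1+I_2+I_3),$$

where

$$I_1=\int_0^h\!\int_{K_2\cap\{w>-\sigma\}}W,\qquad I_2=\int_0^h\frac1{\bar\tau}\int_{K_2\cap\{w>-\sigma,\ 2\bar\tau<x_n<3\bar\tau\}}W,\qquad I_3=\frac1\sigma\int_0^h\!\int_{K_2}P.$$

The term $I_2$ occurs only in case (B). Observe that

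$$\tau\ge\sigma\ \text{ and }\ w>-\sigma\quad\Longrightarrow\quad U(y,t)-U(x,t)>14N\tau. \tag{16}$$

*The term $I_1$.* We have $\|U(\cdot+\tau e,\cdot)-U\|_{L^s(K_2)}\le C\tau$. By (16), the set $K_2\cap\{w>-\sigma\}$ has measure at most $CN^{-s}$ when $\tau\ge\sigma$. Thus (10) gives

$$I_1\le C\sigma+ChN^{-s\beta}\le C\sigma^\beta.$$

*The term $I_2$.* For $\tau<\sigma$, both $x$ and $y$ lie in the slab $\{0<x_n<4\sigma\}$. By (10), this range contributes at most $C\sigma^\beta$.

For the remaining range, let $\pi$ be the measure $dx\,dt\,d\tau/\tau$ on

$$\{(x,t,\tau):\ (x,t)\in K_2,\ \sigma<\tau<h,\ 2\tau<x_n<3\tau\}.$$

Here $x_n,y_n\in(\tau,4\tau)$. So each of the maps $(x,t,\tau)\mapsto(x,t)$ and $(x,t,\tau)\mapsto(y,t)$ sends $\pi$ to at most $\log4$ times Lebesgue measure on $K_3$. If neither $(x,t)$ nor $(y,t)$ lies in $E_1$, then

$$|U(x,t)|+|U(y,t)|\le2N(3\tau+4\tau)=14N\tau.$$

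By (16) and (14), it follows that $\pi(\{w>-\sigma\})\le C\sigma$. By (10), $\|W\|_{L^{s/(p-1)}(\pi)}\le C$. Hölder's inequality now gives $I_2\le C\sigma^\beta$.

*The term $I_3$.* In polar coordinates,

$$\int_{S^{n-1}}I_3\,de\le\frac C\sigma\int_{K_3}|DU(y,t)|^p\left(\int_{B_3}\frac{\Theta(x,t)}{|x-y|^{n-1}}\,dx\right)dy\,dt.$$

Split the inner integral at $|x-y|=\varepsilon^{1/n}$. By $\Theta\le2\Lambda_1$ and (7), it is at most $C\varepsilon^{1/n}$. By (12), the right side is therefore at most $CL\varepsilon^{1/n}/\sigma$. We fix $\varepsilon<\sigma$ so that $L\varepsilon^{1/n}\le\sigma^{1+\beta}$. This proves (15).

**Step 5. Crossing a line.** Fix $e$. In case (B), discard the points $(x,t)\in K_1$ for which

$$0<x_n\le3\sigma,\qquad\text{or}\quad(x,t)\in E_1,\qquad\text{or}\quad(x+\tfrac13x_ne,\,t)\in E_1.$$

These points have measure at most $C\sigma$, because the linear map $x\mapsto x+\frac13x_ne$ has determinant at least $2/3$. Also, $DU=0$ a.e. on $\{x_n\le0\}$ in this case.

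Consider a remaining point of $K_1$ at which $\partial_eU(x,t)>2H$. For almost every such point, the function

$$g(\tau)=U(x+\tau e,t)-U(x,t)-H\tau$$

is absolutely continuous, with $g(0)=0$.

Let $\tau_*=h$ in case (I) and $\tau_*=\min\{h,x_n/3\}$ in case (B). Then $\tau_*\ge\sigma$, and $\eta(x,t)=1$ for $0<\tau<\tau_*$. Moreover,

$$U(x+\tau_*e,t)-U(x,t)\le14N\tau_*.$$

If $\tau_*=h$, this follows from $|U|\le L=Nh$. Otherwise it holds because neither endpoint lies in $E_1$. Hence $g(\tau_*)\le-\sigma$. The function $g$ must therefore cross the interval $(-\sigma,0)$ downwards, so

$$\sigma\le\int_0^{\tau_*}\mathbf 1_{\{-\sigma<g<0\}}\,(-g')_+\,d\tau. \tag{17}$$

Wherever $-g'=H-\partial_eU(y,t)$ is positive,

$$|DU(y,t)-DU(x,t)|\ge\partial_eU(x,t)-\partial_eU(y,t)\ge H+(-g').$$

Thus $(-g')_+\le H^{1-p}|DU(y,t)-DU(x,t)|^p$. Insert this in (17) and integrate over the points under consideration:

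$$|K_1\cap\{\partial_eU>2H\}|\le C\sigma+H^{1-p}\mathcal I(e).$$

If $|DU|>4H=60N$, then $\partial_eU>2H$ for a fixed proportion of the directions $e$. Also $Du=DU$ a.e. in $K_1\setminus E_0$. Integrating in $e$ and using (11) and (15), we conclude that

$$|K_1\cap\{|Du|>60N\}|\le C\sigma+CN^{1-p}\sigma^\beta\le C\kappa^\beta N^{-s}=CN^{-s-\gamma(s)}.\qquad∎$$

## 4. The covering argument

From now on, constants may depend on $s$ and on the parameters listed in the Theorem. Only those written $C_N$ may depend on $N$.

**Lemma 4.** *Let $s>p-1$, $Du\in L^s(\Omega_T)$ and $N\ge1$. Suppose that $\delta$ is small in terms of $N,s,n,p,\Lambda_1,\Lambda_2$. Then for all $\lambda\ge\lambda_0:=1+C_N\|\mu\|$,*

$$\phi(N\lambda)\le\frac{CN^{-s-\gamma(s)}}{\lambda^s}\int_{\{|Du|>\lambda/4\}}|Du|^s+C_NM^{\frac1{\theta-1}}\|\mu\|\lambda^{-m}.$$

*Proof.* Take $\varepsilon$ from Proposition 3. For $z=(x,t)$ set

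$$Q_r^\lambda(z)=B_r(x)\times(t-\lambda^{2-p}r^2,\,t+\lambda^{2-p}r^2)\subset Q_r(z),$$

$$\mathcal J(z,r)=\frac1{\lambda^s|Q_r^\lambda|}\int_{Q_r^\lambda(z)}|Du|^s+\frac{7^{n+1}|\mu|(Q_r^\lambda(z))}{\varepsilon\lambda r^{n+1}}.$$

For a.e. $z$ with $|Du(z)|>\lambda$, we have $\mathcal J(z,r)>1$ for small $r$. As $r\to\infty$, $\mathcal J(z,r)\to0$ uniformly in $z$. So we can choose $r_z$ with $\mathcal J(z,r_z)>1$ and $\mathcal J(z,r)\le1$ for all $r\ge2r_z$.

For fixed $\lambda$, these cylinders are the balls of a metric. Vitali's lemma selects disjoint cylinders $Q_i=Q^\lambda_{r_i}(z_i)$, with $z_i=(x_i,t_i)\in\Omega_T$ and $r_i=r_{z_i}$, such that the $Q^\lambda_{5r_i}(z_i)$ cover $\{|Du|>\lambda\}$ up to a null set.

*Total volume.* One of the two terms of $\mathcal J(z_i,r_i)$ exceeds $1/2$. If it is the first, then

$$|Q_i|\le4\lambda^{-s}\int_{Q_i\cap\{|Du|>\lambda/4\}}|Du|^s.$$

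If it is the second, then $\lambda r_i^{n+1}\le C_N|\mu|(Q_i)\le C_NMr_i^{n+2-\theta}$. Hence $r_i\le C_N(M/\lambda)^{1/(\theta-1)}$, and

$$|Q_i|=C\lambda^{2-p}r_i^{n+2}\le C_N\lambda^{1-p}r_i|\mu|(Q_i)\le C_NM^{\frac1{\theta-1}}\lambda^{-m}|\mu|(Q_i).$$

Since the $Q_i$ are disjoint, the lemma follows by summation once we prove

$$|Q^\lambda_{5r_i}(z_i)\cap\{|Du|>N\lambda\}|\le CN^{-s-\gamma(s)}|Q_i|. \tag{18}$$

*Large cylinders.* If $280r_i>R_0$, then $|Q_i|\ge cR_0^{n+2}\lambda^{2-p}$. Lemma 2 gives $\phi(N\lambda)\le C\|\mu\|\lambda^{-1}|Q_i|$. This implies (18) for $\lambda\ge C_N\|\mu\|$.

*Small cylinders.* Suppose that $280r_i\le R_0$ and $\delta\le1/56$. We choose a centre $y$ and a radius $\rho$ as follows.

* If $B_{30r_i}(x_i)\subset\Omega$, let $y=x_i$ and $\rho=5r_i$.
* Otherwise, take $y_0\in\partial\Omega\cap B_{30r_i}(x_i)$ and $\rho=40r_i$. Orient the axes by Reifenberg flatness in $B_{7\rho}(y_0)$, and let $y=y_0-7\delta\rho e_n$. Then $|y-x_i|<35r_i$.

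In both cases

$$Q^\lambda_{5r_i}(z_i)\subset Q_\rho^\lambda(y,t_i),\qquad\overline{Q^\lambda_{6\rho}(y,t_i)}\subset Q^\lambda_{7\rho}(z_i).$$

The function

$$\tilde u(x,t)=\frac{u(y+\rho x,\ t_i+\lambda^{2-p}\rho^2t)}{\lambda\rho}$$

is a SOLA for the field $\lambda^{1-p}a(\lambda\xi,\,y+\rho x,\,t_i+\lambda^{2-p}\rho^2t)$, which satisfies (2) with the same constants. Its datum is the image of $\mu$ divided by $\lambda\rho^{n+1}$.

The inequality $\mathcal J(z_i,7\rho)\le1$ gives the first two conditions in (7). The third follows from (3) if $\delta|B_6|\le\varepsilon$. If also $14\delta\le\varepsilon$, the rescaled domain satisfies (I) or (B). Proposition 3 now gives (18). ∎

## 5. Proof of the Theorem

### The estimate

Set

$$q_0=p-1+\frac1{n+2},\qquad s_0=p-1+\frac1{2(n+2)},\qquad\alpha=\frac{\gamma(s_0)}3.$$

Then $q_0<m$ and $\alpha<q_0-s_0$. By the definition of a SOLA, $Du\in L^{q_0}\subset\mathcal M^{q_0}$.

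Suppose that $Du\in\mathcal M^q$ for some $q_0\le q<m$. We show that $Du\in\mathcal M^{\bar q}$, where $\bar q=\min\{q+\alpha,m\}$. Let $s=q-\alpha\ge s_0$. Then $Du\in L^s$ and $\gamma(s)\ge3\alpha$. For $\ell\ge1$ put

$$\omega(\lambda)=\lambda^q\min\{\lambda,\ell\}^{\bar q-q},\qquad X=\sup_{\lambda>0}\omega(\lambda)\phi(\lambda)<\infty.$$

For $b\ge1$ we have $b^q\omega(\lambda)\le\omega(b\lambda)\le b^{\bar q}\omega(\lambda)$. Since $s<q$, it follows that

$$\lambda^{-s}\int_{\{|Du|>\lambda/4\}}|Du|^s\le\sum_{j\ge-2}2^{(j+1)s}\phi(2^j\lambda)\le\frac{CX}{\omega(\lambda)},$$

with $C$ independent of $\ell$. Note that $\bar q-s-\gamma(s)\le-\alpha$, and that $\omega(\lambda)\le\lambda^m$ for $\lambda\ge1$. Lemma 4 therefore gives

$$\omega(N\lambda)\phi(N\lambda)\le CN^{-\alpha}X+C_NM^{\frac1{\theta-1}}\|\mu\|\qquad\text{for }\lambda\ge\lambda_0.$$

For the remaining levels, Lemma 2 gives

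$$\omega(\lambda)\phi(\lambda)\le C\|\mu\|\lambda^{\bar q-p+1}\le C\|\mu\|(N\lambda_0)^{\frac1{\theta-1}}\qquad\text{for }0<\lambda\le N\lambda_0.$$

The constant multiplying $N^{-\alpha}X$ depends only on $n,p,q,\Lambda_1,\Lambda_2$. Choose $N$ so that $CN^{-\alpha}\le1/2$, and then choose $\delta$ as in Lemma 4. Absorbing $X/2$ and letting $\ell\to\infty$, we obtain

$$\sup_{\lambda>0}\lambda^{\bar q}\phi(\lambda)\le C\|\mu\|(1+\|\mu\|+M)^{\frac1{\theta-1}}.$$

Starting from $q_0$, we reach $\bar q=m$ after a number of steps depending only on $n,p,\theta$. Take the least of the finitely many values of $\delta$. The last step is (4).

### Existence

This is classical and is quoted in the same way in [BD]. Let $f_k$ be the restrictions to $\Omega_T$ of mollifications of $\mu$, so that $\|f_k\|_{L^1}\le\|\mu\|$. The theory of monotone operators gives the weak solutions $u_k$.

The compactness theorem of [BG, BDGO] states that, under (2), such solutions with data bounded in $L^1$ have a subsequence converging in $L^q(0,T;W_0^{1,q}(\Omega))$ for all $1\le q<p-1+\frac1{n+1}$. The limit is a SOLA.

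### Uniqueness

Let $u$ and $\hat u$ be SOLAs obtained from equi-integrable sequences $f_k$ and $\hat f_k$. By the Dunford–Pettis theorem, $f_k-\hat f_k\to0$ weakly in $L^1$. Testing the difference of the equations with $\mathcal T_1(u_k-\hat u_k)$ gives

$$\Lambda_2\int|D\mathcal T_1(u_k-\hat u_k)|^p\le\int(f_k-\hat f_k)\,\mathcal T_1(u_k-\hat u_k).$$

The right side tends to zero, because the second factor is bounded and converges in measure. Hence $\mathcal T_1(u-\hat u)=0$, and $u=\hat u$.

Finally, let $\theta<2$, so that $m>p$. By (4) and Lemma 2, any two SOLAs $u,\hat u$ belong to $L^p(0,T;W_0^{1,p}(\Omega))$. Apply Lemma 1 to $\pm(u-\hat u)$, with $\nu=0$, $b=0$ and the cutoff used in Lemma 2. By (2), $D\mathcal T_d(u-\hat u)=0$ for every $d>0$, so $u=\hat u$. ∎

## References

* **[AM]** E. Acerbi, G. Mingione, *Gradient estimates for a class of parabolic systems*, Duke Math. J. 136 (2007).
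* **[Ba]** P. Baroni, *Marcinkiewicz estimates for degenerate parabolic equations with measure data*, J. Funct. Anal. 267 (2014).
* **[BD]** T. A. Bui, X. T. Duong, *Global Marcinkiewicz estimates for nonlinear parabolic equations with nonsmooth coefficients*, arXiv:1702.06200.
* **[BDGO]** L. Boccardo, A. Dall'Aglio, T. Gallouët, L. Orsina, *Nonlinear parabolic equations with measure data*, J. Funct. Anal. 147 (1997), 237–258.
* **[BG]** L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989).
* **[BH]** P. Baroni, J. Habermann, *Calderón–Zygmund estimates for parabolic measure data equations*, J. Differential Equations 252 (2012).
* **[BLS]** L. Brasco, E. Lindgren, A. Schikorra, *Higher Hölder regularity for the fractional p-Laplacian in the superquadratic case*, Adv. Math. 338 (2018).
* **[BPS]** S.-S. Byun, J.-T. Park, P. Shin, *Global regularity for degenerate/singular parabolic equations involving measure data*, arXiv:1903.07843.
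* **[Da]** A. Dall'Aglio, *Approximated solutions of equations with $L^1$ data. Application to the H-convergence of quasi-linear parabolic equations*, Ann. Mat. Pura Appl. 170 (1996).
* **[DMOP]** G. Dal Maso, F. Murat, L. Orsina, A. Prignet, *Renormalized solutions of elliptic equations with general measure data*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999).
* **[IL]** H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).
* **[Mi]** G. Mingione, *The Calderón–Zygmund theory for elliptic problems with measure data*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007).
* **[Ng]** Q.-H. Nguyen, *Potential estimates and quasilinear parabolic equations with measure data*, arXiv:1405.2587.
* **[Pa]** J.-T. Park, *Marcinkiewicz regularity for singular parabolic p-Laplace type equations with measure data*, arXiv:2107.09322.
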